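# The Graham–Sloane bound is not asymptotically tight, and a new lower bound on the number of matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A(n,4,w)$ be the largest size of a binary code of length $n$, constant weight $w$ and minimum distance at least 4. Graham and Sloane proved in 1980 that $A(n,4,w)\ge\frac1n\binom nw$. We show that this bound is asymptotically tight if and only if $\min(w,n-w)=o(n)$. Near $w=n/2$ we improve it by a factor of $1.021$. The same factor improves the lower bounds for the logarithm of the number of matroids, for codes correcting one asymmetric error, and for the second term in the Katona–Tarján problem.

## 1. Introduction

The *Johnson graph* $J(n,w)$ has as vertices the $w$-subsets of an $n$-set, two being adjacent when they share $w-1$ elements. Its independence number is $A(n,4,w)$. Colouring a subset of $\mathbb Z_n$ by the sum of its elements shows that $\chi(J(n,w))\le n$. This observation of Graham and Sloane [7] and Johnson's bound [8] give, for $0<w<n$,

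$$
\frac1n\binom nw\le A(n,4,w)\le\frac1{\max(w,n-w)+1}\binom nw. \tag{1}
$$

When $w/n\to p\in(0,1)$, the two bounds differ by a constant factor, which is 2 at $p=1/2$. Better codes and colourings are known for many particular parameters [3, 4, 6]. To my knowledge, however, the leading constant of the lower bound has not been improved for any such $p$.

The same factor 2 is the gap in three other problems. The best previous bounds that I know are as follows.

* **Matroids.** The number $M_n$ of matroids on $\{1,\dots,n\}$ satisfies
$$\frac1n\binom n{\lfloor n/2\rfloor}\le\log_2M_n\le\frac{2+o(1)}n\binom n{\lfloor n/2\rfloor}.$$
The lower bound combines Knuth's argument [11] with (1). The upper bound is due to Bansal, Pendavingh and van der Pol [2], who trace the remaining gap to (1). See also [14].

* **Asymmetric errors.** Let $Z_n$ be the largest size of a binary code of length $n$ that corrects one error of type $1\to0$. Then $2^n/(n+1)\le Z_n\le(2+o(1))2^n/n$. The lower bound comes from the Varshamov–Tenengolts codes [18], and the Constantin–Rao codes [5] have the same asymptotic size. See the survey [19].

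* **V-free families.** Let $\mathrm{La}(n,V)$ be the largest size of a family of subsets of an $n$-set in which no member is contained in two others. Katona and Tarján [10] showed that $\mathrm{La}(n,V)/\binom n{\lfloor n/2\rfloor}$ lies between $1+(1-o(1))/n$ and $1+2/n$.

We prove that none of these lower bounds has the right constant.

**Theorem 1.** Fix $0<\varepsilon\le1/2$. For all sufficiently large $n$ and all $w$ with $\varepsilon n\le w\le(1-\varepsilon)n$,
$$A(n,4,w)\ge\Bigl(1+\frac{\varepsilon}{200\ln(1/\varepsilon)}\Bigr)\frac1n\binom nw .$$
Moreover, for all sufficiently large $n$ and $0.48n\le w\le0.52n$,
$$A(n,4,w)\ge\frac{1.021}n\binom nw.$$

Together with (1), this settles when the Graham–Sloane bound is asymptotically tight. For $0<w=w(n)<n$,
$$A(n,4,w)\sim\frac1n\binom nw\quad\Longleftrightarrow\quad\min(w,n-w)=o(n).$$
At $w\sim\varepsilon n$ the relative gain cannot exceed $\varepsilon/(1-\varepsilon)+o(1)$, by (1). So the gain in Theorem 1 is optimal up to a factor $O(\log(1/\varepsilon))$.

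**Theorem 2.** For all sufficiently large $n$,
$$\log_2M_n\ge\frac{1.021}n\binom n{\lfloor n/2\rfloor},\qquad Z_n\ge1.021\,\frac{2^n}n,\qquad \mathrm{La}(n,V)\ge\Bigl(1+\frac{1.021}n\Bigr)\binom n{\lfloor n/2\rfloor}.$$

In particular, codes correcting one asymmetric error can exceed the Hamming bound $2^n/(n+1)$ for one symmetric error by a constant factor. We do not determine the exact constants in these problems; they now lie between $1.021$ and $2$.

### Method and credit

The starting point is the "standard colouring" that Merino, Noble, Ramírez-Ibáñez and Villarroel [13, §5] use in their study of paving matroids. It gives the monomial $\prod z_i^{t_i}$ the colour $\sum i\,t_i$, which changes whenever one unit of degree moves from one variable to another. We cut a binary word into blocks and apply this colouring to the vector of block weights. It detects every exchange between two blocks, and a second coordinate detects exchanges inside a block.

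If blocks of length $m$ needed only $m-1$ colours, this would gain a factor $m/(m-1)$. They need $m$, because $J(m,1)=J(m,m-1)=K_m$. We first show that, for suitable $m$, this is the only obstruction.

**Theorem 3.** If $m=3\cdot2^s\ge12$ and $w\notin\{1,m-1\}$, then $\chi(J(m,w))\le m-1$.

Thus $m-1$ colours suffice for all but two of the $2^m$ words. A long word still contains many exceptional blocks. The main new step, Lemma 6, deals with them: it spends one spare block label and roughly squares the probability of an exception.

Block constructions of this general kind go back to Phelps [15] and the partitioning construction in [4]. The doubling in §2.1 follows [4] and Etzion and Bitan [6], who obtained $\chi(J(n,w))<n$ in a number of cases. Iterating product constructions to obtain asymptotic densities is an idea of Kabatianskii and Panchenko [9]. The error-squaring recursion is modelled on threshold theorems for fault-tolerant computation [1].

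Apart from the theorems of Hall and König, the proof of Theorem 1 uses one external result, due to Lu [12] and Teirlinck [17]: *if $v\equiv1,3\pmod 6$ and $v>7$, then the triples of a $v$-set can be partitioned into $v-2$ Steiner triple systems.* Taking $v=m+1$ and deleting a point gives

$$\chi(J(m,3))\le m-1\qquad\text{whenever } 6\mid m,\ m\ge12. \tag{2}$$

## 2. Saving one colour

### 2.1 Doubling

Split a $2m$-set into two $m$-sets $E$ and $E'$. The vertices of $J(2m,w)$ fall into *cells*
$$C_a=\{S:|S\cap E|=a\}.$$
Every edge lies within a cell or joins consecutive cells. The cell $C_a$ induces the Cartesian product $J(m,a)\,\square\,J(m,w-a)$.

A Cartesian product of two $r$-colourable graphs is $r$-colourable, by adding colours modulo $r$. So every cell is $m$-colourable. Call a cell *heavy* if it is not $(m-1)$-colourable.

Take disjoint palettes $\Pi_0,\Pi_1$ of size $m-1$, and one more colour $*$. Colour $C_a$ from $\Pi_{a\bmod2}$, adding $*$ if the cell is heavy. This proves:

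> **(D)** If no two consecutive cells are heavy, then $\chi(J(2m,w))\le2m-1$.

The next two lemmas handle the cases that (D) and (2) miss.

### 2.2 The graph $J(12,5)$

Small colourings are studied in [4, 6], and I claim no novelty for this single case. An explicit certificate is included for completeness.

**Lemma 4.** $\chi(J(12,5))\le11$.

*Proof.* Use the ground set $\mathbb Z_{11}\cup\{\infty\}$, and write X for 10. Let $H=\{1,3,4,5,9\}$. Let $G$ be the group of the 55 maps $x\mapsto hx+b$ with $h\in H$ and $b\in\mathbb Z_{11}$, all fixing $\infty$. Let $\mathcal C$ consist of all $H$-multiples of the following sets:

> 0123X, 0289X, 0149X, 01346, 35679, 46789, 14567, 24578,
>
> 2345∞, 3467∞, 4568∞, 0129∞, 567X∞, 069X∞, 13459, 2678X.

The last two are $H$-invariant, so $|\mathcal C|\le14\cdot5+2=72$. In the table below, the entry $b$ in row $Y$ and column $x$ satisfies $(Y\cup\{x\})-b\in\mathcal C$.

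| $Y$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | X | ∞ |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| 0123 | · | · | · | · | 1 | 3 | 2 | X | 7 | 5 | 0 | 9 |
| 0134 | · | · | 1 | · | · | 6 | 0 | 4 | 9 | 7 | X | 8 |
| 0124 | · | · | · | 1 | · | 0 | 3 | 5 | 8 | 6 | 2 | 7 |
| 079X | · | 3 | 4 | 5 | 6 | 7 | 1 | · | 8 | · | · | 9 |
| 0125 | · | · | · | 3 | 0 | · | 4 | 2 | X | 7 | 1 | 6 |
| 069X | · | 5 | 6 | 8 | 3 | X | · | 1 | 2 | · | · | 0 |
| 012∞ | · | · | · | 9 | 7 | 6 | 1 | 4 | 2 | 0 | 8 | · |
| 013∞ | · | · | 9 | · | 8 | 1 | X | 5 | 4 | 2 | 6 | · |
| 023∞ | · | 9 | · | · | 2 | 4 | 6 | 0 | 8 | 1 | 7 | · |

Non-identity elements of $G$ have cycle type $(11,1)$ or $(5,5,1,1)$, so $G$ acts freely on triples and on 4-sets. The three orbits of triples in $\mathbb Z_{11}$ are represented by 012, 013 and 023. The first six row labels contain triples from these orbits with multiplicities
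$$(2,1,1),\ (0,2,2),\ (2,2,0),\ (2,0,2),\ (1,2,1),\ (1,1,2).$$
Hence the nine row labels are inequivalent, and they represent all $\binom{12}4/55=9$ orbits of 4-sets.

The table therefore shows that the eleven translates $\mathcal C+b$, which $G$ permutes, cover all 5-sets. Since $\binom{12}5=792=11\cdot72$, they partition the 5-sets. The entries in each row are distinct, so no two 5-sets in the same translate share a 4-set. ∎

### 2.3 A local repair for $w=m-1$

**Lemma 5.** Let $m\ge12$ be divisible by 6. In $J(2m,m-1)$, the subgraph induced on $C_0\cup C_1\cup C_2$ has a proper colouring from $\Pi_0\cup\Pi_1\cup\{*\}$ in which $C_2$ uses only $\Pi_0\cup\{*\}$.

*Proof.* Put $q=m-1$, which is odd. Write $E=V\cup\{\omega\}$ and $E'=V\cup\{\infty\}$, using two copies of a $q$-set $V$.

Represent $S\in C_a$ by $(X,Y)=(S\cap E,\,E'\setminus S)$, so that $|X|=a$ and $|Y|=a+1$. Two vertices of one cell are adjacent when they agree in one coordinate and are adjacent in the other. A vertex $(X,Y)\in C_a$ is adjacent to $(X',Y')\in C_{a+1}$ when $X\subset X'$ and $Y\subset Y'$.

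**Preparation.** By (2), there is a proper $q$-colouring $g$ of the triples of $E'$. For distinct $k,l\in V$, put $f(k,l)=g(\{\infty,k,l\})$. This is a proper $q$-edge-colouring of the complete graph on $V$. Since $q$ is odd, counting edges shows that each colour misses exactly one vertex. Let $f(k,\omega)$ be the colour missing at $k$. Then $f$ is a proper $q$-edge-colouring of the complete graph on $E$.

Choose two points of $V$ and name them $0$ and $2$. Put $d_0=f(0,\omega)$ and $d_1=f(0,2)$. Define $u\in V$ by $f(u,\omega)=d_1$; then $u\notin\{0,2\}$.

Let $\mathcal T$ be the set of triples of $g$-colour $d_0$ that are adjacent to $\{\infty,0,2\}$. No triple containing $\{\infty,0\}$ has colour $d_0$. So $\mathcal T$ consists of at most one triple $\{\infty,2,r\}$ and at most one triple $\{0,2,r'\}$, where $r,r'\in V\setminus\{0,2\}$. Extend the naming to an identification $V=\mathbb Z_q$ in which
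$$u\ne1,\qquad r\ne-2,\qquad r'\ne-2.$$

Next choose a permutation $t$ of $V\setminus\{0\}$ such that
$$t(2)=u,\qquad t(l)\notin\{l,l/2\}\ \text{ for all } l,\qquad f(\omega,t(l))\ne f(0,l)\ \text{ for } l\ne2.$$
This requires a perfect matching between $V\setminus\{0,2\}$ and $V\setminus\{0,u\}$ that avoids three partial matchings. Each side has $q-2\ge9$ vertices, and each vertex is allowed more than half of the other side. So Hall's theorem provides one.

Define a permutation $\sigma$ of the $q$ colours of $g$ by interchanging $d_0$ and $d_1$, and setting $\sigma(f(0,l))=f(\omega,t(l))$ for $l\in V\setminus\{0,2\}$. It has no fixed point. Fix distinct $\alpha,\beta\in\Pi_0$. By König's edge-colouring theorem, there is a Latin square $\Lambda$ with symbols $\Pi_0$ such that
$$\Lambda(d,d)=\alpha,\qquad\Lambda(\sigma(d),d)=\beta\qquad\text{for all } d.$$

**Initial colouring.** We first colour each cell properly.

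* In $C_0$, give $(\emptyset,\{\infty\})$ colour $*$ and $(\emptyset,\{0\})$ colour $\alpha$. Give the other vertices the remaining colours of $\Pi_0$, one each.

* For $C_1$, define a map $i$ from pairs in $E'$ to $E$ by
$$i(\{k,l\})=\tfrac{k+l}2,\qquad i(\{\infty,k\})=k\ \ (k\ne0),\qquad i(\{\infty,0\})=\omega.$$
Distinct intersecting pairs have distinct images. Take a bijection $\nu:E\to\mathbb Z_m$ and colour $(\{x\},Y)$ by $\nu(x)-\nu(i(Y))$. Rename the residue zero as $*$, and the other residues as the colours of $\Pi_1$.

* In $C_2$, colour $(X,Y)$ by $\Lambda(f(X),g(Y))$.

**Recolouring.** Make three changes.

1. Give $v_k=(\{k\},\{\infty,k\})$ colour $\alpha$ for each $k\in V\setminus\{0\}$, and give $v_0=(\{\omega\},\{\infty,0\})$ colour $\beta$.
2. Give $z=(\{\omega,0\},\{\infty,0,2\})$ colour $\alpha$.
3. Give colour $*$ to all vertices of the following three sets:
$$\begin{aligned}
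S_1&=\{(\{k,l\},\{\infty,k,l\}):k,l\in V,\ k\ne l\},\\
S_2&=\{(\{\omega,t(l)\},\{\infty,0,l\}):l\in V\setminus\{0\}\},\\
S_3&=\{(\{\omega,0\},T):T\in\mathcal T\}.
\end{aligned}$$

The colours of $\Pi_1$ occur only in $C_1$, and those of $\Pi_0\setminus\{\alpha,\beta\}$ only in $C_0\cup C_2$. These classes gained no vertices, so they are independent. We check the other three.

*Colour $\beta$.* Only edges at $v_0$ need checking. Its neighbours in $C_0$ have colours $*$ and $\alpha$. Its neighbours in $C_2$ are the vertices $(\{\omega,s\},\{\infty,0,l\})$. Such a vertex initially had colour $\beta$ exactly when $f(\omega,s)=\sigma(f(0,l))$. For $l\ne2$ that vertex lies in $S_2$, and for $l=2$ it is $z$. All of these were recoloured.

*Colour $\alpha$.* The vertices $v_k$ with $k\neq0$ are not adjacent to one another, to $(\emptyset,\{0\})$, or to $z$. A neighbour $(\{k,s\},\{\infty,k,l\})$ of $v_k$ initially had colour $\alpha$ only if $s=l$, and then it lies in $S_1$.

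The neighbours of $z$ that initially had colour $\alpha$ are $(\{0,2\},\{\infty,0,2\})\in S_1$, $(\{\omega,u\},\{\infty,0,2\})\in S_2$, and the members of $S_3$. All were recoloured.

*Colour $*$.* The remaining vertices of this colour in $C_1$ are $(\{(k+l)/2\},\{k,l\})$ with $k,l\in V$. They are not adjacent to one another or to $(\emptyset,\{\infty\})$.

A vertex $(X,Y)\in C_2$ is adjacent to one of them only if $X$ contains the midpoint of two distinct points of $Y\cap V$. This does not happen in $S_1$, since $(k+l)/2\notin\{k,l\}$. It does not happen in $S_2$, since $t(l)\ne l/2$. It does not happen in $S_3$, since $r,r'\ne-2$.

It remains to show that $S_1\cup S_2\cup S_3$ is independent. Two of its members with the same $X$ both lie in $S_3$. Their triples have the same $g$-colour, so they are not adjacent. Two members with the same $Y$ have first coordinates $\{0,l\}$ and $\{\omega,t(l)\}$, or $\{2,r\}$ and $\{\omega,0\}$. In both cases these pairs are disjoint, so again the vertices are not adjacent. ∎

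### 2.4 Proof of Theorem 3

Complementation gives $J(n,w)\cong J(n,n-w)$, so we need only consider weights up to half the length.

For length 12, the weights 3 and 5 are covered by (2) and Lemma 4. For even $a$, the graph $J(6,a)$ is a single vertex or the line graph of $K_6$, so it is 5-colourable. Hence, for even $w$, only odd-indexed cells of $J(12,w)$ can be heavy, and (D) applies.

Now assume the theorem for $m$, and consider $J(2m,w)$ with $w\le m$ and $w\ne1$. A cell $C_a$ can be heavy only if $a$ or $w-a$ belongs to $\{1,m-1\}$.

* If $w$ is even, all heavy cells have odd index, and (D) applies.
* If $w=3$, use (2).
* If $w$ is odd and $5\le w\le m-3$, only $C_1$ and $C_{w-1}$ can be heavy, and (D) applies.
* If $w=m-1$, colour $C_0\cup C_1\cup C_2$ by Lemma 5. Colour $C_{m-1}\cup C_{m-2}\cup C_{m-3}$ by the same lemma, with $E,E'$ interchanged and $\Pi_0,\Pi_1$ interchanged. The cells $C_a$ with $3\le a\le m-4$ are not heavy, and we colour them from $\Pi_{a\bmod2}$. The result is proper, because $C_2$ avoids $\Pi_1$ and $C_{m-3}$ avoids $\Pi_0$. ∎

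## 3. Squaring the exceptional probability

Identify sets with binary words, and write $|x|$ for the weight of $x$. Let $\Gamma_m$ be the graph on $\{0,1\}^m$ that is the disjoint union of the graphs $J(m,w)$.

Fix $0<p\le1/2$. On a cube of any dimension, let $\mu$ be the product measure in which each coordinate equals 1 with probability $p$. A *subcube* is a set obtained by fixing the values of some coordinates.

Call a set *$(\ell,\delta)$-small* if it is the union of a list of subcubes, each fixing at most $\ell$ coordinates, whose measures sum to at most $\delta$. An *$(m,q,\ell,\delta)$-scheme* is an $(\ell,\delta)$-small set $B\subseteq\{0,1\}^m$ together with a proper $q$-colouring of $\Gamma_m-B$.

**Lemma 6.** Suppose we have an $(m,q,\ell,\delta)$-scheme with $\ell\ge1$ and exceptional set $B$. Assume that $\Gamma_m[B]$ is $q$-colourable or that $\ell^2\le pm$. Then, for every $K=2^h-1$ with $h\ge1$, there is a scheme with parameters
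$$\bigl(Km,\ (K+1)q,\ 2\ell,\ (K\ell\delta/p)^2\bigr).$$

*Proof.* **Step 1: colour most of $B$ separately.** We find a $(2\ell,3\delta^2)$-small set $R$ and a map $c:\{0,1\}^m\to\mathbb Z_q$ such that

$$c(u)\ne c(v)\quad\text{whenever } u,v\notin R \text{ are adjacent and } \mathbf 1_B(u)=\mathbf 1_B(v). \tag{3}$$

Outside $B$, let $c$ be the given colouring. If $\Gamma_m[B]$ is $q$-colourable, use such a colouring on $B$ and take $R=\emptyset$.

Otherwise $\ell^2\le pm$. Let $\pi$ be a uniformly random permutation of the coordinates. Let $P,P'$ be subcubes in the list for $B$, with sets of fixed coordinates $W,W'$. Each value of a coordinate has probability at least $p$, so
$$\mu(P\cap\pi P')\le\mu(P)\mu(P')\,p^{-|W\cap\pi W'|}.$$
Since $\Pr(S\subseteq\pi W')\le(\ell/m)^{|S|}$ for every set $S$ of coordinates,
$$\mathbb E\,p^{-|W\cap\pi W'|}=\sum_{S\subseteq W}\Bigl(\frac1p-1\Bigr)^{|S|}\Pr(S\subseteq\pi W')\le\Bigl(1+\frac\ell{pm}\Bigr)^{\ell}<3.$$
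Summing over all ordered pairs $P,P'$, we see that $R=B\cap\pi B$ is $(2\ell,3\delta^2)$-small for some $\pi$.

For $u\in B\setminus R$ we have $\pi^{-1}u\notin B$, and we put $c(u)=c(\pi^{-1}u)$. Define $c$ arbitrarily on $R$. Since $\pi$ is an automorphism of $\Gamma_m$, (3) holds.

**Step 2: the new exceptional set.** Let $N$ be the set of words within Hamming distance 1 of $B$. It is the union of the subcubes in the list for $B$ and those obtained from them by flipping one fixed coordinate. A flip multiplies the measure by at most $(1-p)/p$. As $1+\ell(1-p)/p\le\ell/p$, the set $N$ is $(\ell,\ell\delta/p)$-small.

Write a word of length $Km$ as $x=(x_b)$, with blocks $x_b\in\{0,1\}^m$ indexed by the nonzero vectors $b\in\mathbb F_2^h$. Let $B'$ be the set of words that have a block in $R$ or at least two blocks in $N$. It is a union of subcubes that each fix at most $2\ell$ coordinates. Since $(\ell/p)^2\ge4$, their measures sum to at most
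$$3K\delta^2+\binom K2\Bigl(\frac{\ell\delta}p\Bigr)^2\le\Bigl(\frac{K\ell\delta}p\Bigr)^2 .$$

**Step 3: the new colouring.** Define
$$F(x)=\Bigl(\sum_b\bigl(|x_b|+\mathbf 1_B(x_b)\bigr)\,b,\ \ \sum_b c(x_b)\Bigr)\in\mathbb F_2^h\times\mathbb Z_q .$$
This uses at most $(K+1)q$ colours. Suppose that $x,y\notin B'$ are adjacent and that $F(x)=F(y)$.

If $x$ and $y$ differ in a single block $b$, then $x_b$ and $y_b$ are adjacent and lie outside $R$. The first coordinate of $F$ gives $\mathbf 1_B(x_b)=\mathbf 1_B(y_b)$, and the second gives $c(x_b)=c(y_b)$. This contradicts (3).

Otherwise they differ in two blocks $b\ne b'$, in one position of each. The first coordinate of $F$ then changes by $\eta b+\eta'b'$, where
$$\eta=1+\mathbf 1_B(x_b)+\mathbf 1_B(y_b)\in\mathbb F_2$$
and $\eta'$ is defined in the same way. Distinct nonzero vectors over $\mathbb F_2$ are linearly independent, so $\eta=\eta'=0$. Thus exactly one of $x_b,y_b$ lies in $B$, which gives $x_b\in N$. Likewise $x_{b'}\in N$. Hence $x\in B'$, a contradiction. ∎

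## 4. Iteration and proofs of the main theorems

**Proposition 7.** Let $0<\varepsilon\le1/2$, let $m=3\cdot2^s\ge12$, and let $j$ be a positive integer. Put
$$D=\frac{2^jm}\varepsilon,\qquad\gamma=\frac m{m-1}\bigl(1-2^{1-j}\bigr),$$
and suppose that

$$2^j-1\ge\frac{4m}\varepsilon,\qquad32D^2(1-\varepsilon)^{m-1}\le1. \tag{4}$$

Then, uniformly for $\varepsilon n\le w\le(1-\varepsilon)n$,
$$A(n,4,w)\ge\frac{\gamma-o(1)}n\binom nw.$$
Also $Z_n\ge(\gamma-o(1))2^n/n$.

*Proof.* The first condition in (4) implies $\gamma>1$. Let $p\in[\varepsilon,1/2]$. All estimates below are uniform in $p$.

**The schemes.** Let $B$ consist of one word of length $m$ and weight 1, together with its complement. By Theorem 3, $\Gamma_m-B$ is $(m-1)$-colourable. The graph $\Gamma_m[B]$ has no edges, and
$$\mu(B)=p(1-p)^{m-1}+(1-p)p^{m-1}\le(1-\varepsilon)^{m-1}.$$
So we have a scheme with parameters
$$(m_0,q_0,\ell_0,\delta_0)=\bigl(m,\ m-1,\ m,\ (1-\varepsilon)^{m-1}\bigr).$$

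Put $K_k=2^{j+k}-1$, and define
$$m_{k+1}=K_km_k,\qquad q_{k+1}=(K_k+1)q_k,\qquad\ell_{k+1}=2\ell_k,\qquad\delta_{k+1}=16^kD^2\delta_k^2.$$
Since $K_k\ell_k/p\le4^kD$, Lemma 6 gives an $(m_k,q_k,\ell_k,\delta_k)$-scheme for every $k$, provided that its hypothesis holds at each step.

At $k=0$ it holds because $\Gamma_m[B]$ has no edges. At $k=1$ we have $\ell_1^2=4m^2\le pm_1$ by (4). This inequality persists, because each step multiplies $\ell_k^2$ by 4 and $m_k$ by $K_k\ge4$.

The numbers $y_k=16^{k+1}D^2\delta_k$ satisfy $y_{k+1}=y_k^2$, and $y_0\le1/2$ by (4). Hence $\delta_k\le2^{-2^k}$. Moreover,
$$2\ge\frac{m_k}{q_k}=\frac m{m-1}\prod_{i<k}\bigl(1-2^{-j-i}\bigr)\ge\gamma .$$

**Arbitrary lengths.** Given a large $n$, choose $k$ with $m_k\le\sqrt n<m_{k+1}$. Then $\log n=O(k^2)$, so $n^2\delta_k\to0$.

Split the coordinates into $T=\lfloor n/m_k\rfloor$ blocks of length $m_k$ and two further blocks, possibly empty, of length at most $q_k$. This is possible because $m_k\le2q_k$. On each of the first $T$ blocks, let $c_i$ be the colouring of the $k$th scheme. On the last two, let $c_i$ be a Graham–Sloane colouring. In all cases take the colours in $\mathbb Z_{q_k}$.

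Let $U$ be the set of words in which one of the first $T$ blocks is exceptional. Then $\mu(U)\le n\delta_k=o(1/n)$. For $x\notin U$, with blocks $x_1,\dots,x_{T+2}$, define
$$\Phi(x)=\Bigl(\sum_{i=1}^{T+2}i\,|x_i|,\ \ \sum_{i=1}^{T+2}c_i(x_i)\Bigr)\in\mathbb Z_{T+3}\times\mathbb Z_{q_k}.$$
The first coordinate is the standard colouring of the block weights. It changes when a 1 moves between blocks, and also when a single bit is flipped. The second coordinate changes when a 1 moves within a block.

Thus every colour class of $\Phi$ is independent in $\Gamma_n$ and contains no two words at Hamming distance 1. The number of classes is at most
$$(T+3)q_k\le n/\gamma+3\sqrt n .$$

**Constant weight codes.** By complementation we may assume $w\le n/2$. Take $p=w/n$. Then $w$ is the most likely weight, so the words of weight $w$ have total measure at least $1/(n+1)$. They all have the same measure, so only an $o(1)$ fraction of them lie in $U$. The largest colour class among the rest gives the bound on $A(n,4,w)$.

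**Asymmetric errors.** Take $p=1/2$. If two distinct words can produce the same output after at most one error $1\to0$ each, then they are at Hamming distance 1 or adjacent in $\Gamma_n$. So every colour class of $\Phi$ corrects one such error. The largest class has size at least $(\gamma-o(1))2^n/n$. ∎

### Proof of Theorem 1

Put $L=\ln(1/\varepsilon)\ge\ln2$. Choose $m=3\cdot2^s$ and $j$ so that
$$\frac{50L}\varepsilon\le m<\frac{100L}\varepsilon,\qquad\frac{8m}\varepsilon\le2^j<\frac{16m}\varepsilon .$$
Then $m\ge12$, and the first condition in (4) holds.

For the second, put $\lambda=\varepsilon m\ge50L>34$, so that $\lambda^4\le e^{\lambda/2}$. Using $D<16m^2/\varepsilon^2$ and $(1-\varepsilon)^{m-1}\le2e^{-\lambda}$, we get
$$32D^2(1-\varepsilon)^{m-1}\le2^{14}\varepsilon^{-8}\lambda^4e^{-\lambda}\le e^{22L-\lambda/2}\le1 .$$
Finally,
$$\gamma\ge\Bigl(1+\frac1m\Bigr)\Bigl(1-\frac1{8m}\Bigr)>1+\frac1{2m}>1+\frac\varepsilon{200L}.$$
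Proposition 7 now gives the first assertion.

For the second assertion, take $\varepsilon=0.48$, $m=48$ and $j=13$. Then $2^j-1\ge400=4m/\varepsilon$ and $D=100\cdot2^{13}$. Since $1.04^{47}<6.4$,
$$32D^2(0.52)^{47}=\frac{10^4\cdot1.04^{47}}{2^{16}}<1.$$
So (4) holds, and

$$\gamma=\frac{48}{47}\cdot\frac{4095}{4096}>1.021. \tag{5}$$

This completes the proof. ∎

### Proof of Theorem 2

Use Proposition 7 with the parameters giving (5). The bound on $Z_n$ is immediate. Put $r=\lfloor n/2\rfloor$.

Every independent set of $J(n,r)$ is the set of non-bases of a sparse paving matroid of rank $r$ (Piff and Welsh [16]; see [2, Lemma 8]). Taking all subsets of a largest independent set, as Knuth did, gives $M_n\ge2^{A(n,4,r)}$. This proves the bound on $M_n$.

Finally, following [10], take all $r$-sets together with a largest independent set of $J(n,r+1)$. No member of this family lies in two others, so $\mathrm{La}(n,V)\ge\binom nr+A(n,4,r+1)$. Since $\binom n{r+1}\sim\binom nr$ and (5) is strict, the bound follows. ∎
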